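\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bs}{\backslash}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}

\begin{document}

\title{Semisimple Lie Foliations with Finite-Dimensional Leafwise Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

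\begin{abstract}
We show that every real semisimple Lie algebra is the structural algebra of a Lie foliation with dense leaves on a closed manifold whose leafwise cohomology is finite-dimensional in all degrees. In particular, the additional hypotheses in the infinite-dimensionality theorem of \'Alvarez L\'opez and Hector for compact semisimple structural algebras cannot be removed. For a compact algebra, the leaves can be taken to be hyperbolic $3$-manifolds and the leafwise cohomology to be that of the $3$-sphere. No smaller leaf dimension is possible. The proof rests on a combinatorial Hodge decomposition which commutes with the structural group, and on Clozel's spectral gap theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{leafwise cohomology} $H^\bullet(\F)$ of a smooth foliation $\F$ is the cohomology of the complex of differential forms along the leaves which are smooth on the ambient manifold. Its quotient by the closure of zero in the $C^\infty$-topology is the \emph{reduced} leafwise cohomology. The complex is not elliptic, and both spaces are often infinite-dimensional, even when the manifold is closed and the leaves are dense. \'Alvarez L\'opez and Hector \cite{AH} posed the problem of understanding when the reduced cohomology is finite-dimensional.

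The basic test case is that of \emph{Lie $\g$-foliations}, which are transversely modeled on the left translations of a Lie group with Lie algebra $\g$. In \cite{AH}, the reduced cohomology is shown to be finite-dimensional for homogeneous foliations with dense leaves on nilmanifolds. It is shown to be infinite-dimensional when $\g$ is compact semisimple, provided that the manifold contains a suitable pair of intersecting cycles. This leaves open whether semisimplicity alone forces infinite dimension. We show that it does not, for any $\g$, even for the unreduced cohomology. Throughout, semisimple Lie algebras are real and nonzero.

\begin{thm*} (See Theorem \ref{thm.main}.)
Let $\g$ be a semisimple Lie algebra of dimension $q$. Let $a\geq q+2$ be odd and let $b\geq a+q$. Then there is a Lie $\g$-foliation $\F$ with dense leaves of dimension $a+b$ on a closed manifold such that, as graded vector spaces,
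\[ H^\bullet(\F)\cong H^\bullet(S^a\times S^b;\R). \]
\end{thm*}

By the open mapping theorem, finite-dimensional leafwise cohomology is Hausdorff, so the reduced cohomology is the same. In the compact case, much smaller leaves suffice:

\begin{thm*} (See Theorem \ref{thm.three}.)
For every compact semisimple Lie algebra $\g$, there is a Lie $\g$-foliation $\F$ of a closed manifold, whose leaves are dense hyperbolic $3$-manifolds, such that
\[ H^\bullet(\F)\cong H^\bullet(S^3;\R). \]
\end{thm*}

In Section \ref{sec.low}, we deduce from known results that the dimension three cannot be lowered. The foliations of the second theorem are the horizontal foliations of flat principal bundles. Passing to an associated bundle, we obtain:

\begin{cor*} (See Section \ref{sec.example}.)
There is a flat $S^2$-bundle with structure group $\operatorname{SO}(3)$ over a hyperbolic rational homology $3$-sphere, whose horizontal foliation has dense leaves and the leafwise cohomology of $S^3$.
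\end{cor*}

We do not give a geometric characterization of all foliations with finite-dimensional cohomology; that part of the problem of \cite{AH} is not addressed here. \\

The proof starts from an arithmetic group $\Gamma$, dense in a Lie group $G$ with Lie algebra $\g$, which acts on a product of graphs. The associated cochain complex has a Hodge decomposition below the top degree. Since this decomposition commutes with $G$, it restricts from square integrable cochains to smooth ones. The cohomology in the top degree is uncontrolled. For the first theorem, we truncate the complex, cancel the top cohomology by explicit families of cells, and take the boundary of a thickening. For the second, we cancel the top cohomology against its Poincar\'e dual by Dehn surgery with large coefficients. \\

We know of no earlier Lie foliation with dense leaves and semisimple structural algebra whose leafwise cohomology, reduced or not, was shown to be finite-dimensional in all degrees. The closest result is due to Geudens and Zeiser \cite{GZ}. For compact semisimple $\g$ without ideals isomorphic to $\mathfrak{so}(3)$, they construct infinitesimally rigid Lie $\g$-foliations with dense leaves. This amounts to the vanishing of the single group $H^1(\F)$.

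Several of our techniques have precedents. Vanishing theorems for $p$-adic groups go back to Garland \cite{Gar}, and Jordan and Livn\'e \cite{JL} used the partial Laplacians of cubical complexes in the way we do in Section \ref{sec.hodge}. Making a complex acyclic with Hilbert space coefficients by attaching cells, and then passing to the boundary of a thickening, is the method of Farber and Weinberger \cite{FW}; see also \cite{HRS}. Here it has to be carried out in families, because the cell stabilizers are lattices in $G$. Hector, Matsumoto and Meigniez \cite{HMM} built Lie foliations from amalgams of lattices. Three-manifolds with spectral gaps on both functions and $1$-forms have been constructed, for other purposes, in \cite{AAGLZ} and \cite{Zun}.

\section{An Arithmetic Lattice}
\label{sec.lattice}

This section collects the facts about algebraic groups that we need. Function spaces are real. An orthogonal representation of a locally compact group has \emph{almost invariant vectors} if, for each compact subset and each $\varepsilon>0$, some unit vector is moved less than $\varepsilon$ by all elements of that subset. The deep input is the following theorem of Clozel \cite{Clo}; a quantitative form is given in \cite{GMO}.

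\begin{thm}[Property $(\tau)$] \label{thm.clozel}
Let $\bS$ be a simply connected, absolutely almost simple group over a number field $k$, and let $v$ be a place with $\bS(k_v)$ noncompact. Then $\bS(k_v)$ has no almost invariant vectors in the orthogonal complement of the constants in $L^2(\bS(k)\bs\bS(\Ad_k))$.
\end{thm}

\begin{prop} \label{prop.lattice}
Let $\g$ be a semisimple Lie algebra and let $m\geq1$. There exist a connected Lie group $G$ with Lie algebra $\g$, a product $H=H_0\times\cdots\times H_m$ of locally compact groups, and a torsionfree cocompact lattice $\Gamma\subset G\times H$ with the following properties.
\begin{enumerate}
\item The projection $\Gamma\to G$ is injective and has dense image.
\item Each $H_i$ acts on a connected, locally finite, oriented graph $X_i$ with compact open stabilizers. Some finite subtree $X_i'\subset X_i$ contains exactly one representative of each orbit of vertices and of edges.
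\item No $H_i$ has almost invariant vectors in the orthogonal complement $\Lc_0$ of the constants in $\Lc=L^2(\Gamma\bs(G\times H))$.
\end{enumerate}
If $\g$ is compact, then $G$ is compact and simply connected.
\end{prop}
\begin{proof}
Let $\g_j$ be the simple ideals of $\g$. By the existence of forms with prescribed archimedean completions \cite{Bor}, \cite{BH}, there are number fields $k_j$ and anisotropic, simply connected, absolutely almost simple $k_j$-groups $\bS_j$ which have Lie algebra $\g_j$ at one archimedean place and are compact at the others. Put $\bG=\prod_j\operatorname{Res}_{k_j/\Q}\bS_j$. Then $\bG(\R)=G\times U$, with $G$ as in the statement and $U$ compact.

Choose distinct primes $p_0,\ldots,p_m$ at which $\bG$ splits, and set $H_i=\bG(\Q_{p_i})$. Let $O$ be a compact open subgroup of the group of finite adelic points away from these primes, so small that $\Gamma=\bG(\Q)\cap O$ is torsionfree. As $\bG$ is anisotropic, $\Gamma$ is a cocompact lattice in $G\times U\times H$, and hence in $G\times H$ \cite[Chapter 5]{PR}. Already $\bG(\Q)$ injects into $G$. By strong approximation \cite[Theorem 7.12]{PR}, $\bG(\Q)H$ is dense in $\bG(\Ad)$. This proves (1) and identifies $\Lc$ with the space of $(U\times O)$-invariants in
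\[ L^2(\bG(\Q)\bs\bG(\Ad))=\bigotimes_j L^2(\bS_j(k_j)\bs\bS_j(\Ad_{k_j})). \]
Split each tensor factor into the constants and their complement. Then the complement of the constants in the product is a finite sum of tensor products, each having a factor to which Theorem \ref{thm.clozel} applies at a place above $p_i$. This proves (3).

Finally, $H_i$ acts on its Bruhat--Tits building with compact open stabilizers. Since $\bG$ is simply connected, a closed chamber meets each orbit exactly once \cite{Tit}. Let the vertices of $X_i$ be the chambers and the vertices of the building, with an edge from each chamber to each of its vertices. The star of one chamber serves as $X_i'$.
\end{proof}

We fix such data and regard $\Gamma$ as a subgroup of $G$, acting by left translations. Our foliations arise as follows. Suppose that $\Gamma$ acts freely, properly discontinuously and cocompactly on a manifold $N$ without boundary, and that $D:N\to G$ is an equivariant submersion with connected fibers. The fibers descend to the leaves of a Lie $\g$-foliation $\F$ of $\Gamma\bs N$. The preimage of a leaf is a set $D^{-1}(\Gamma g)$, which is dense because $D$ is open. So all leaves are dense. The sheaf $D^{-1}C^\infty_G$ descends to the sheaf $\A$ of smooth functions that are locally constant along the leaves. The leafwise forms are a fine resolution of $\A$, whence
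\[ H^\bullet(\F)=H^\bullet(\Gamma\bs N;\A). \]

\section{Hodge Decomposition on a Product of Graphs}
\label{sec.hodge}

\begin{defn}
An $H$-set $I$ is \emph{admissible} if it has finitely many orbits and compact open stabilizers. We then put
\[ Q(I)=\Gamma\bs(G\times I),\qquad E(I)=C^\infty(Q(I)),\qquad L(I)=L^2(Q(I)), \]
using Haar measure on $G$ and counting measure on $I$.
\end{defn}

The space $Q(I)$ is a closed manifold of dimension $q=\dim G$. It is a finite disjoint union of quotients of $G$ by cocompact lattices. The group $G$ acts orthogonally on $L(I)$ by right translations, and by the Sobolev lemma the space of smooth vectors is $E(I)$. We shall use the following consequence repeatedly:
\begin{equation} \label{equ.smooth}
\text{a bounded $G$-equivariant operator $L(I)\to L(J)$ maps $E(I)$ into $E(J)$.}
\end{equation}
Let $A:J\times I\to\R$ be a $\Gamma$-invariant matrix with finitely many nonzero entries in each row and column. Then
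\[ (Af)(g,\sigma)=\sum_{\tau\in I}A(\sigma,\tau)f(g,\tau) \]
defines such an operator, for it is a finite linear combination of pullbacks followed by pushforwards along finite coverings. Its adjoint is given by the transposed matrix.

\begin{lemma} \label{lem.regular}
Let $0\to L(J_r)\to\cdots\to L(J_0)\to0$ be a chain complex of bounded $G$-equivariant operators $\partial$, with finite-dimensional homology. Then the homology of $(E(J_\bullet),\partial)$ and the cohomology of $(E(J_\bullet),\partial^*)$ are both isomorphic to that homology.
\end{lemma}
\begin{proof}
The image of each $\partial$ has finite codimension in a closed subspace, hence is closed. So $\Delta=\partial\partial^*+\partial^*\partial$ is invertible on the orthogonal complement of its kernel, and the kernel is isomorphic to the homology. Let $\Pi$ be the projection onto the kernel and $\Phi$ the Green operator. They are bounded, commute with $G$, $\partial$ and $\partial^*$, and satisfy $1-\Pi=\Delta\Phi$. The kernel is a finite-dimensional representation of $G$, so it consists of smooth vectors. By (\ref{equ.smooth}), the operators $\partial^*\Phi$ and $\partial\Phi$ restrict to chain homotopies from the identity to $\Pi$ on the two smooth complexes.
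\end{proof}

Let $X=X_0\times\cdots\times X_m$, a cubical complex of dimension $m+1$. Its cells carry $H$-invariant product orientations, and the stabilizer of a cell fixes it pointwise. The set $I_k$ of $k$-cells is admissible. Put $C_k=L(I_k)$. The incidence matrices of $X$ define operators
\[ \partial:C_k\to C_{k-1},\qquad d=\partial^*,\qquad \Delta=d\partial+\partial d. \]

\begin{prop} \label{prop.gap}
The operator $\Delta$ is invertible on $C_k$ for $1\leq k\leq m$. On $C_0$, its kernel consists of the constants, and it is invertible on their orthogonal complement.
\end{prop}
\begin{proof}
Let $C_k'\subset C_k$ consist of the functions $f(g,\sigma)$ which depend only on the $H$-orbit of $\sigma$, and let $C_k''$ be its orthogonal complement. An $H$-invariant matrix preserves $C'_\bullet$. So does its transpose, and therefore it also preserves $C''_\bullet$. The complex $(C'_\bullet,d)$ is the cellular cochain complex of the finite contractible complex $\prod X_i'$. Hence the kernel of $\Delta$ on the finite-dimensional space $C'_\bullet$ consists of the constants in degree zero. It remains to bound $\Delta$ from below on $C_k''$ for $k\leq m$.

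Write $d=\sum d_i$, where $d_i$ is the coboundary in the $i$-th factor, with the usual sign. For $i\neq j$ we have $d_id_j^*+d_j^*d_i=0$, so that
\[ \Delta=\sum_{i=0}^m (d_id_i^*+d_i^*d_i). \]
The \emph{type} of a cell is the set of those coordinates in which it is an edge. Each summand above is nonnegative and preserves types. Since $k\leq m$, each type of $k$-cells omits some coordinate $i$. For $f$ supported on cells of that type, $\langle\Delta f,f\rangle\geq\|d_if\|^2$. It thus suffices to prove $\|d_if\|\geq c\|f\|$ for such $f\in C''_k$, with $c>0$ independent of $f$.

The cells in question have the form $(x,\sigma)$, where $x$ is a vertex of $X_i$ and $\sigma$ is a cell of $\prod_{j\neq i}X_j$. As $d_i$ does not change $\sigma$, we may assume that $f$ is supported where the second entry lies in the orbit of one fixed cell $\sigma$. Define
\[ u_f(x)\in\Lc,\qquad u_f(x)(g,h)=f(g,h\cdot(x,\sigma)). \]
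The map $u_f$ is $H_i$-equivariant for the right regular representation, and takes values in $\Lc_0$ because $f\perp C_k'$. Up to positive weights, namely the inverse volumes of stabilizers, $\|f\|^2$ is the sum of $\|u_f(x)\|^2$ over the vertices of $X_i'$, and $\|d_if\|^2$ is the sum of $\|u_f(x)-u_f(y)\|^2$ over its edges. By equivariance and the triangle inequality, there is a constant $c'$ with
\[ \|u_f(x)-u_f(y)\|\leq c'\operatorname{dist}(x,y)\,\|d_if\| \]
for all vertices $x,y$ of $X_i$. Suppose that $\|f_n\|=1$ and $d_if_n\to0$, and fix a vertex $x_0$. The inequality shows that the norms of the vectors $u_{f_n}(x_0)$ are eventually bounded away from zero. A compact subset of $H_i$ moves $x_0$ a bounded distance, so these vectors, once normalized, are almost invariant. This contradicts Proposition \ref{prop.lattice} (3).
\end{proof}

In particular, $(C_\bullet,\partial)$ has homology $\R$ in degree zero and is exact in degrees $1,\ldots,m$.

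\section{Truncation and Cancellation}
\label{sec.trunc}

In this section, $m$ is even and $m>q$. We discard the top cells of $X$ and cancel the resulting homology in degree $m$, first algebraically and then geometrically. Put
\[ I_\ev=I_0\sqcup I_2\sqcup\cdots\sqcup I_m,\qquad I_\od=I_1\sqcup I_3\sqcup\cdots\sqcup I_{m-1}, \]
and $C_\ev=L(I_\ev)$, $C_\od=L(I_\od)$. Subscripts on vectors denote components. Define
\[ T:C_\ev\longrightarrow C_m\oplus C_\od,\qquad Tx=\big(\partial d x_m,\ ((d+\partial)x)_\od\big). \]

\begin{lemma} \label{lem.cancel}
The chain complex
\begin{equation} \label{equ.complex}
0\longrightarrow C_\ev\stackrel{T}{\longrightarrow}C_m\oplus C_\od\stackrel{(\partial,0)}{\longrightarrow}C_{m-1}\stackrel{\partial}{\longrightarrow}\cdots\stackrel{\partial}{\longrightarrow}C_0\longrightarrow0
\end{equation}
has homology $\R$ in degrees $0$ and $m+1$, and no other homology.
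\end{lemma}
\begin{proof}
Below degree $m$, the homology is that of $C_\bullet$. If $y\in C_\od$, then $x=(d+\partial)\Delta^{-1}y$ satisfies $Tx=(0,y)$. If $z\in C_m$ and $\partial z=0$, then $x=\Delta^{-1}z$ satisfies $\partial x=0$, and so $Tx=(z,0)$. This proves exactness in degree $m$. Finally, suppose that $Tx=0$. From $\partial dx_m=0$ we get $dx_m=0$. Together with the vanishing of the second component, this gives $(d+\partial)x=0$. Hence $\Delta x=0$, and $x$ is a constant in $C_0$. Conversely, $T$ annihilates the constants.
\end{proof}

A \emph{space over $G$} will mean a $\Gamma$-space with an equivariant map to $G$. Maps and homotopies over $G$ are required to be equivariant and to commute with the maps to $G$.

\begin{defn}
A \emph{cell complex over $G$} is a space $\Y=\Y^r$ over $G$, built from $\Y^{-1}=\varnothing$ by forming $\Y^k$ from $\Y^{k-1}$ as follows: for an admissible set $J_k$, one attaches $G\times J_k\times D^k$ along a map $G\times J_k\times S^{k-1}\to\Y^{k-1}$ over $G$. The action on $D^k$ is trivial.
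\end{defn}

Each fiber of $\Y\to G$ is a CW complex with $k$-cells indexed by $J_k$. Since $G$ is connected, the incidence numbers are the same in all fibers.

\begin{prop} \label{prop.realize}
There is a cell complex over $G$, with connected fibers of dimension $m+1$, whose incidence matrices are those of (\ref{equ.complex}).
\end{prop}
\begin{proof}
Let $v(\sigma)$ be the initial vertex of the cube $\sigma$. Form an $H$-complex $Y$ from the $m$-skeleton of $X$ by attaching an $m$-sphere $S_\sigma$ at $v(\sigma)$ for every $\sigma\in I_\od$. Put $\Y^m=G\times Y$. This realizes (\ref{equ.complex}) through degree $m$.

Let $R$ be the admissible set of pairs $(\tau,s)$, where $\tau\in I_\ev$ and $s$ is a cell of $X$ incident to $\tau$ with $\dim s=\dim\tau\pm1$. Let $\epsilon(\tau,s)=\pm1$ be the incidence number. Define an $m$-cycle $z_s$ in $Y$ to be $S_s$ if $\dim s<m$, and $\partial s$ if $\dim s=m+1$. The column of the matrix $T$ indexed by $\tau$ is
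\begin{equation} \label{equ.column}
\sum_{s:\,(\tau,s)\in R}\epsilon(\tau,s)\,z_s.
\end{equation}
Represent $\epsilon(\tau,s)z_s$ by a map $f_{\tau,s}:(D^m,S^{m-1})\to(Y,v(\tau))$. We take its image in $\overline{\tau}\cup\overline{s}\cup S_s$ in the first case, and in the boundary of $s$ in the second. The stabilizer of $(\tau,s)$ fixes these sets pointwise. Making the choice once for each orbit, we therefore obtain $hf_{\tau,s}=f_{h\tau,hs}$ for all $h\in H$.

The stabilizer of $\tau$ permutes the summands of (\ref{equ.column}), so we cannot add these maps in a fixed order. Instead we use the parameter in $G$, as in the usual construction of the transfer. The map $Q(R)\to Q(I_\ev)$ is a finite covering, and the pairs of distinct points lying in a common fiber form a closed $q$-manifold. As $m>q$, a generic smooth map $\iota:Q(R)\to\operatorname{int}D^m$ is injective on every fiber. By compactness, there is a $\delta>0$ such that for each $(g,\tau)$ the closed $\delta$-balls about the points $\iota(g,\tau,s)$ are disjoint and lie in $\operatorname{int}D^m$. Define
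\[ \varphi_{g,\tau}:S^m=D^m/S^{m-1}\longrightarrow Y \]
to be $f_{\tau,s}$, translated and rescaled, on the ball about $\iota(g,\tau,s)$, and to be $v(\tau)$ outside the balls. This map represents (\ref{equ.column}), depends continuously on $g$, and satisfies $\varphi_{\gamma g,\gamma\tau}=\gamma\varphi_{g,\tau}$ for $\gamma\in\Gamma$. Attach $G\times I_\ev\times D^{m+1}$ along $(g,\tau,x)\mapsto(g,\varphi_{g,\tau}(x))$.
\end{proof}

\section{The Leafwise Cohomology of a Foliated Handlebody}
\label{sec.handle}

A \emph{handlebody over $G$} of fiber dimension $n+1$ is a manifold $Z=Z^r$ over $G$, built from $Z^{-1}=\varnothing$ by attaching $G\times J_k\times D^k\times D^{n+1-k}$ to $Z^{k-1}$ along a smooth embedding
\[ G\times J_k\times S^{k-1}\times D^{n+1-k}\longrightarrow\partial Z^{k-1} \]
over $G$, and smoothing corners fiberwise. The sets $J_k$ are admissible. Both $Z$ and $\partial Z$ are submersed onto $G$. The quotient $W=\Gamma\bs Z$ is thus a compact manifold with a foliation tangent to its boundary. It has two filtrations by closed subsets:
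\[ W^k=\Gamma\bs Z^k,\qquad V^k=\partial W\cup\{\text{handles of index}\geq k\}. \]
The set $V^k$ is obtained from $V^{k+1}$ by attaching $Q(J_k)\times D^k\times D^{n+1-k}$ along $Q(J_k)\times D^k\times S^{n-k}$. This is the dual handle decomposition.

\begin{lemma} \label{lem.thicken}
Let $\Y$ be a cell complex over $G$ with fibers of dimension $r$, and let $n\geq q+2r$. Then there is a handlebody over $G$, of fiber dimension $n+1$, with the same sets $J_k$ and the same incidence numbers, whose tangent bundle along the fibers has a $\Gamma$-invariant trivialization.
\end{lemma}
\begin{proof}
We construct inductively $Z^k$, the trivialization, and a map $e_k:\Y^k\to Z^k$ over $G$ which extends $e_{k-1}$ and sends each $k$-cell with degree one to the corresponding core, relative to $Z^{k-1}$. Such maps identify the cellular chain complexes of the fibers. The case $k=0$ is clear.

For the inductive step, put $P=Q(J_k)\times S^{k-1}$, a closed manifold of dimension $q+k-1$. The attaching map, followed by $e_{k-1}$, descends to a map $\varphi:P\to W^{k-1}$. In foliation charts it has the form $(g,x)\mapsto(g,\psi(g,x))$. Deformations which move points along leaves lift to homotopies over $G$, so we may smooth $\psi$ and put it in general position.

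First, we deform $\varphi$ into $\partial W^{k-1}$. For $j=0,\ldots,k-1$ in turn, suppose that its image lies in the set $V^j$ of the handlebody $W^{k-1}$. The cores of the $j$-handles have codimension $n+1-j>\dim P$, so $\varphi$ can be made to miss them. Pushing radially in the factor $D^{n+1-j}$ then moves the image into $V^{j+1}$.

Second, we make $\varphi$ an embedding into $\partial W^{k-1}$. The failure of $\psi(g,\cdot)$ to be an immersion is a condition of codimension $n-k+2>\dim P$. Since $\varphi$ is transverse to the leaves, perturbations along leaves suffice to make it self-transverse. It is then injective, because $2\dim P<q+n$.

Third, we choose a framing. Let $\nu$ be the normal bundle of the embedded spheres in the boundary leaves. The given trivialization is an isomorphism $TS^{k-1}\oplus\R\oplus\nu\cong\R^{n+1}$ over $P$. The standard frame of $TS^{k-1}\oplus\R=TD^k|_{S^{k-1}}$ therefore defines a map from $P$ to the Stiefel manifold of $k$-frames in $\R^{n+1}$. This manifold is $(n-k)$-connected and $\dim P\leq n-k$, so the map is homotopic to a constant. Lifting the homotopy gives a framing of $\nu$ for which the resulting map $P\to\operatorname{GL}_{n+1}(\R)$ is homotopic to a constant. If the handles are attached with this framing, then the trivialization extends over them. The deformation of $\varphi$, together with the cores, defines $e_k$.
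\end{proof}

\begin{lemma} \label{lem.cellular}
Let $Z$ be a handlebody over $G$ with invariantly oriented fibers of dimension $n+1$ and incidence matrices $\partial$. Then
\[ H^k(W;\A)\cong H^k(E(J_\bullet),\partial^*),\qquad H^{n+1-k}(W,\partial W;\A)\cong H_k(E(J_\bullet),\partial). \]
\end{lemma}
\begin{proof}
On the handles of index $k$, the sheaf $\A$ is the inverse image of the fine sheaf $C^\infty_{Q(J_k)}$. By excision and the K\"unneth formula, $H^\bullet(W^k,W^{k-1};\A)$ is $E(J_k)$, concentrated in degree $k$. So $H^\bullet(W;\A)$ is the cohomology of a complex with terms $E(J_k)$, whose differentials are the connecting maps of triples. To identify them, pull back to $Z$, restrict to the fiber over $g\in G$, and evaluate germs at $g$. By naturality, $f\mapsto f(g,\cdot)$ is a cochain map to the real cellular cochain complex of that fiber. As this holds for every $g$, the differential is $\partial^*$.

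In the same way, $H^\bullet(V^k,V^{k+1};\A)$ is $E(J_k)$, concentrated in degree $n+1-k$. In an oriented fiber, the incidence matrices of the dual handles are the transposes of the original ones, up to a sign depending only on $k$. This gives the second isomorphism.
\end{proof}

\begin{thm} \label{thm.main}
Let $\g$ be a semisimple Lie algebra of dimension $q$, let $a\geq q+2$ be odd, and let $b\geq a+q$. There is a Lie $\g$-foliation $\F$ with dense leaves of dimension $a+b$ on a closed manifold, such that $H^k(\F)\cong\R$ for $k=0,a,b,a+b$ and $H^k(\F)=0$ otherwise.
\end{thm}
\begin{proof}
Put $m=a-1$ and $n=a+b$. Apply Lemma \ref{lem.thicken} to the complex of Proposition \ref{prop.realize}, and let $M=\partial W=\Gamma\bs\partial Z$. The fibers of $Z\to G$ are connected and are obtained from their boundaries by attaching handles of index at least $n+1-a\geq2$. So the fibers of $\partial Z\to G$ are connected too. By Section \ref{sec.lattice}, they define a Lie $\g$-foliation $\F$ of $M$ with dense leaves.

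By Lemmas \ref{lem.cancel}, \ref{lem.regular} and \ref{lem.cellular}, the group $H^k(W;\A)$ is $\R$ for $k=0,a$, the group $H^k(W,M;\A)$ is $\R$ for $k=b+1,n+1$, and both vanish otherwise. As $b+1>a$, all maps $H^k(W,M;\A)\to H^k(W;\A)$ are zero. The exact sequence of the pair yields
\[ H^k(\F)=H^k(M;\A)\cong H^k(W;\A)\oplus H^{k+1}(W,M;\A). \qedhere \]
\end{proof}

\section{Three-Dimensional Leaves}
\label{sec.three}

When $G$ is compact, the cell stabilizers in $\Gamma$ are trivial. No families of attaching maps occur, and we can work in the middle dimension.

\begin{thm} \label{thm.three}
Let $G$ be a compact, simply connected, semisimple Lie group. There exist a closed, oriented, hyperbolic $3$-manifold $B$ and a homomorphism $\pi_1B\to G$ with dense image, such that the horizontal foliation $\F$ of the associated flat principal $G$-bundle satisfies
\[ H^0(\F)\cong H^3(\F)\cong\R,\qquad H^1(\F)=H^2(\F)=0. \]
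\end{thm}
\begin{proof}
Apply Proposition \ref{prop.lattice} with $m=1$. The stabilizers in $\Gamma$ of cells of $X=X_0\times X_1$ are discrete in $G$, hence finite, hence trivial. So $K=\Gamma\bs X$ is a finite connected $2$-complex with an epimorphism $\pi_1K\to\Gamma$. Let $\E$ be the local system given by the action of $\Gamma$ on $C^\infty(G)$. The cellular chains and cochains of $K$ with coefficients in $\E$ are $(E(I_\bullet),\partial)$ and $(E(I_\bullet),d)$.

Let $P=\ker\partial\subset C_2$ and $P^\infty=P\cap E(I_2)$. By Proposition \ref{prop.gap}, the operator $\Pi=1-d\Delta^{-1}\partial$ is defined on $C_2$. It is the orthogonal projection onto $P$ and has kernel $dC_1$. Both $\Pi$ and the Green operators in degrees $0$ and $1$ preserve smooth vectors, by (\ref{equ.smooth}). Consequently,
\begin{equation} \label{equ.K}
H_k(K;\E)\cong H^k(K;\E)\cong\begin{cases}\R,&k=0,\\0,&k=1,\\P^\infty,&k=2,\end{cases}
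\end{equation}
where the isomorphism $H^2(K;\E)\cong P^\infty$ is induced by $\Pi$. \\

Let $W'$ be an oriented $4$-dimensional thickening of the $1$-skeleton $K^1$. Then $\pi_1\partial W'\cong\pi_1K^1$. Represent the attaching maps of the $2$-cells of $K$ by the components $\ell_i$ of an oriented link $\ell\subset\partial W'$. By Myers' theorem \cite[Theorem 1.1]{Mye} and Thurston's hyperbolization theorem \cite{Thu}, every nonempty link in a closed, connected, orientable $3$-manifold is homotopic to one whose complement is hyperbolic of finite volume. We take $\ell$ to be such a link. Fix meridians $\mu_i$ and longitudes $\lambda_i$ on the boundary of a tubular neighborhood. For an integer $t$, attach $2$-handles along $\ell$ with framings $\lambda_i+t\mu_i$. Here $\mu_i$ is oriented as the boundary of the cocore which meets the core positively; this orientation does not depend on the framing. We obtain a manifold $W_t\simeq K$. Its boundary $B_t$ is connected, and $\pi_1B_t\to\pi_1W_t$ is onto. By the hyperbolic Dehn surgery theorem \cite{Thu}, which excludes only finitely many slopes on each cusp, $B_t$ is hyperbolic for large $t$. \\

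We compute the map
\[ j_t:H_2(W_t;\E)\longrightarrow H_2(W_t,B_t;\E). \]
The dual handle decomposition identifies the chain complex of $(W_t,B_t)$ with $(E(I_{4-\bullet}),\pm d)$. Its degree two term is $H_2(V_t,B_t;\E)$, where $V_t$ is the union of $B_t$ and the $2$-handles. Note that $V_t$ contains $\partial W'$, and $B_t$ contains the exterior of $\ell$.

Define a map $\kappa:(K,K^1)\to(V_t,B_t)$ as follows. On $K^1$, take a map into the exterior of $\ell$ which is homotopic in $W'$ to the inclusion. On a boundary collar of the $i$-th $2$-cell, take a homotopy in $\partial W'$ from the attaching loop to $\lambda_i$. These choices are made independently of $t$. Map the rest of the cell to a disc in the $i$-th handle with boundary $\lambda_i$. As a map into $W_t$, $\kappa$ is a homotopy equivalence. Therefore $j_t$ is induced by the matrix over $\Z\Gamma$ which records the degrees with which $\kappa$ maps the $2$-cells to the cocores in the $\Gamma$-covering.

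The collars contribute their intersection numbers with the lifts of $\ell$ in the covering of $\partial W'$. These form a finite matrix $A$ over $\Z\Gamma$ which is independent of $t$. The $i$-th disc contributes only to the corresponding cocore. Under the projection of the handle onto its cocore, $\lambda_i+t\mu_i$ has winding number $0$ and $\mu_i$ has winding number $1$. The disc therefore has degree $-t$. In terms of (\ref{equ.K}), we have shown that
\[ j_t=\Pi A-t:\ P^\infty\longrightarrow P^\infty. \]
The operator $\Pi A$ is bounded on $P$ and commutes with $G$. For $t>\|A\|$, the operator $\Pi A-t$ has a bounded equivariant inverse on $P$, and this inverse preserves $P^\infty$. Thus $j_t$ is an isomorphism. \\

Fix a large $t$ and put $B=B_t$. Apart from degree two, the only homology of $W_t$ is $\R$ in degree zero, and the only homology of $(W_t,B)$ is $\R$ in degree four. The exact sequence of the pair shows that $H_k(B;\E)$ is $\R$ for $k=0,3$ and vanishes for $k=1,2$. By Poincar\'e duality, the same holds for $H^k(B;\E)$.

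Let $\widehat{B}$ be the connected $\Gamma$-covering of $B$. The flat bundle is $M=\Gamma\bs(G\times\widehat{B})$, and its leaves are dense copies of $\widehat{B}$. The direct image of $\A$ under $M\to B$ is $\E$. The higher direct images vanish, since the projection is proper and $\A$ is fine on each fiber. Hence $H^\bullet(\F)\cong H^\bullet(B;\E)$.
\end{proof}

\section{Leaves of Dimension at Most Two}
\label{sec.low}

We show that the leaf dimension in Theorem \ref{thm.three} is optimal, also among foliations that do not come from flat bundles. Let $\F$ be a Lie $\g$-foliation with dense leaves and positive codimension on a closed manifold. Haar measure gives an invariant transverse measure $\Lambda$, and we write $\chi_\Lambda(\F)$ for the integral of the leafwise Euler form against $\Lambda$. We combine three known results.
\begin{enumerate}
\item If the leaves are F\o lner, that is, have vanishing isoperimetric constant, then $\g$ is solvable (Carri\`ere \cite{Car}).
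\item If all leaves are surfaces conformally covered by the disc, then $\chi_\Lambda(\F)<0$ (Candel \cite{Can}).
\item The simply connected group with Lie algebra $\g$ acts on the reduced leafwise cohomology. The supertrace of this action is a distribution on the group, equal to $\chi_\Lambda(\F)\,\delta_e$ near the identity $e$ (\'Alvarez L\'opez and Kordyukov \cite{AK}).
\end{enumerate}

\begin{prop}
If $\g$ is semisimple and the reduced leafwise cohomology of $\F$ is finite-dimensional, then the leaves have dimension at least three.
\end{prop}
\begin{proof}
By (1), the leaves have positive isoperimetric constant, which excludes dimensions zero and one. Suppose that they are surfaces. By Cheeger's inequality they carry Green functions, so they are conformally covered by the disc. By (2) and (3), the supertrace is singular at the identity. But the supertrace of a finite-dimensional representation is a smooth function.
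\end{proof}

\section{An Example: A Flat Sphere Bundle}
\label{sec.example}

Theorem \ref{thm.three} passes to associated bundles with homogeneous fibers.

\begin{cor} \label{cor.homog}
Let $G$ and $B$ be as in Theorem \ref{thm.three}, and let $G'\subset G$ be a closed subgroup. The horizontal foliation of the associated flat $G/G'$-bundle over $B$ is Riemannian, has dense leaves, and has the leafwise cohomology of $S^3$. In particular, $B$ is a rational homology sphere.
\end{cor}
\begin{proof}
The holonomy group acts on $G/G'$ isometrically and with dense orbits. The leafwise complex of $M/G'$ is the $G'$-invariant part of the leafwise complex of $M$. By averaging it is a direct summand, so its cohomology injects into $H^\bullet(\F)$. It contains the constant function $1$ and the pullback of the volume form of $B$. The latter is not exact, since integration over $M$ against the invariant transverse volume annihilates exact leafwise $3$-forms. So the injection is onto. For the last statement, take $G'=G$.
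\end{proof}

For $G=\operatorname{SU}(2)$, we may take $\bG$ to be the group of Hamilton quaternions of norm one over $\Q$, with $p_0=5$ and $p_1=13$. Then $H=\operatorname{SL}_2(\Q_5)\times\operatorname{SL}_2(\Q_{13})$, and the graphs $X_0$ and $X_1$ are the barycentric subdivisions of the regular trees of valence $6$ and $14$. The group $\Gamma$ is a torsionfree congruence subgroup of $\bG(\Z[1/65])$. With $G'$ a maximal torus, Corollary \ref{cor.homog} gives a flat $S^2$-bundle over $B$. Its total space is a closed $5$-manifold with a Riemannian foliation of codimension two and dense leaves. On it, every closed leafwise form of degree one or two has a smooth leafwise primitive, and a leafwise $3$-form has one exactly when its integral against the transverse area form vanishes.

\end{document}
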